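# A SECOND-MOMENT PROOF OF COMPOUND OPTIMALITY FOR THE KERNEL EMPIRICAL BAYES ESTIMATOR OF NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

Brown and Greenshtein (2009) estimate a vector of normal means by inserting a normal kernel density estimate into Tweedie's formula. Their main theorem asserts that the ratio of the resulting risk to that of the best simple symmetric rule tends to 1, for sparse as well as nonsparse vectors.

We give a short proof whose only probabilistic tools are the variance of an independent sum and the normal tail bound. It needs no additional assumption and yields a finite-sample oracle inequality.

The statement requires one correction. With bandwidth $h$, the estimated score must be multiplied by $1+h^2$, as it is in the simulations of that paper. Without this factor the theorem is false. We give a counterexample and determine when the uncorrected statement holds.

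**1. Introduction.** Independent observations $Y_i\sim N(\mu_i,1)$, $i=1,\dots,n$, are to be used to estimate $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$. For a random vector $X$, put $\|X\|^2=E\sum_iX_i^2$. A function $\delta$, which may itself depend on the data, defines the estimator $\delta(Y)=(\delta(Y_1),\dots,\delta(Y_n))$, with risk
$$R(\delta)=\|\delta(Y)-\boldsymbol\mu\|^2 .$$

*The compound decision benchmark.* When $\delta$ is nonrandom, the estimator is called simple symmetric [Robbins (1951, 1956)]. With $\phi$ the standard normal density, its risk is
$$R(\delta)=\int\sum_i(\delta(y)-\mu_i)^2\phi(y-\mu_i)\,dy. \tag{1}$$
At each $y$ the integrand is minimized by the weighted mean
$$\delta^*(y)=\frac{\sum_i\mu_i\phi(y-\mu_i)}{\sum_i\phi(y-\mu_i)} .$$
Write $R^*=R(\delta^*)$ for the oracle risk. Completing the square in (1) gives, for nonrandom $\delta$,
$$R(\delta)=R^*+\|\delta(Y)-\delta^*(Y)\|^2. \tag{2}$$
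Theorem 1 of Brown and Greenshtein (2009), cited below as BG, concerns a kernel estimator of $\delta^*$. It asserts that the risk is $(1+o(1))R^*$ as soon as $R^*$ exceeds some positive power of $n$.

*A missing factor.* BG define two estimators. One uses the kernel score as it stands and appears in their theorem. The other multiplies the score by $1+h^2$ and appears in their simulations. They regard the difference as negligible, but it costs a risk of order $nh^4$, which can be far larger than $R^*$.

The printed statement therefore cannot be proved in full. Section 3 proves it for the second estimator, under exactly the hypotheses of BG. Section 4 treats the first estimator and shows that, for truncation levels at least 1, the printed statement holds if and only if $nh^4=o(R^*)$. We have not seen this failure recorded elsewhere.

*Relation to earlier proofs.* Like BG, we compare the estimator with the oracle rule for noise variance $1+h^2$. Our Lemma 2 is a shortened, quantitative form of their change of measure.

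The main simplification is in the estimation error, where one must handle a random denominator that depends on the point of evaluation. BG first evaluate the estimator on a fresh sample, remove a region of low density, and control the denominator by Bernstein's inequality. They then return to the original sample through leave-one-out estimators, a grid, a union bound and a second use of Bernstein's inequality. We replace all of these steps by one deterministic inequality, (13) below, in which the denominator is nonrandom. Setting $Y_i=y$ then changes only one bounded term in each of two independent sums.

Bounding a truncated ratio by the errors of its numerator and denominator is an old device, known in the empirical Bayes literature as Singh's lemma [Singh (1977, 1979); see also Doukhan and Lang (2009) on moments of ratios]. Inequality (13) is a variant in which 1 is added to the denominator. The added 1 acts like the density floor of Zhang (1997) and Jiang and Zhang (2009), but it occurs only in the proof.

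Jiang and Zhang (2009) prove ratio optimality for a different estimator, based on maximum likelihood. Wibisono, Wu and Yang (2024) use their Hellinger bounds to analyze a regularized kernel score at a fresh observation. Liu, Moon and Schorfheide (2020) extend the method of BG to panel data, with the variance inflated by the squared bandwidth. No result from these papers is used below.

**2. The kernel estimator and its target.** Throughout, $n\ge2$, $0<h\le1$, $v=1+h^2$ and $|\mu_i|\le C$ for all $i$. Let $[x]_C$ be the point of $[-C,C]$ nearest to $x$. Put
$$w(x)=e^{-x^2/(2h^2)},\qquad S(y)=\sum_jw(y-Y_j).$$
Up to a constant factor, $S$ is the normal kernel density estimate with bandwidth $h$. The two estimators are
$$\tilde\delta(y)=\Big[y+v\,\frac{S'(y)}{S(y)}\Big]_C,\qquad \hat\delta(y)=\Big[y+\frac{S'(y)}{S(y)}\Big]_C. \tag{3}$$
Here $\tilde\delta$ is the rule $\tilde\delta_v$ of Section 4 of BG, truncated as in their (28), and $\hat\delta$ is their $\hat\delta^{\,t}_v$.

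Let $q(z)=(2\pi)^{-1/2}e^{-z^2/(2v)}$. Then $q\ge\phi$, and $q/\sqrt v$ is the $N(0,v)$ density. The oracle rule for noise variance $v$ is
$$\delta_v(y)=\frac{\sum_i\mu_iq(y-\mu_i)}{\sum_iq(y-\mu_i)}\in[-C,C].$$
The following lemma records Tweedie's formula [Robbins (1956)] in our normalization.

LEMMA 1. *Let $m(y)=ES(y)$. Then $m'(y)=ES'(y)$, and*
$$\sum_i\phi(y-\mu_i)\le\frac{m(y)}h,\qquad y+v\,\frac{m'(y)}{m(y)}=\delta_v(y). \tag{4}$$

PROOF. Since $w'$ is bounded, we may differentiate under the expectation. Convolving two normal densities gives
$$m(y)=h\sqrt{2\pi/v}\,\sum_iq(y-\mu_i).$$
Now use $q\ge\phi$ and $v\le2$ for the inequality, and $q'(z)=-zq(z)/v$ for the identity. □

Thus replacing $S$ by its mean turns $\tilde\delta$ into $\delta_v$. It turns $\hat\delta$ into the different rule
$$\gamma(y)=\Big[y+\frac{m'(y)}{m(y)}\Big]_C=\big[\delta_v(y)+\lambda(y-\delta_v(y))\big]_C,\qquad\lambda=\frac{h^2}v. \tag{5}$$

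**3. Ratio optimality for sparse and nonsparse means.** In asymptotic statements, $\boldsymbol\mu$, $C$ and $h$ depend on $n$. The hypotheses of Theorem 1 of BG are as follows:

(i) $C=o(n^\varepsilon)$ and $h^{-2}=o(n^\varepsilon)$ for every $\varepsilon>0$;

(ii) $h^2\log n\to0$;

(iii) $R^*>n^{\varepsilon_0}$ for some $\varepsilon_0>0$ and all large $n$.

By (ii), the standing assumption $h\le1$ holds for large $n$. Define
$$b=C+\sqrt{2\log n},\qquad B=\frac bh\Big(b+\frac1h\Big)^2 .$$
Since $b\ge1$ and $h\le1$, we have $C^2\le B$.

THEOREM 1. *For every $\boldsymbol\mu\in[-C,C]^n$,*
$$\sqrt{R^*}-9\sqrt B\ \le\ \sqrt{R(\tilde\delta)}\ \le\ n^{h^2/2}\sqrt{R^*}+12\sqrt B. \tag{6}$$
*In particular, under* (i)–(iii),
$$\lim_{n\to\infty}\frac{R(\tilde\delta)}{R^*}=1. \tag{7}$$

REMARK 1. Without (iii), inequality (6) still gives $\limsup R(\tilde\delta)/(R^*+A_n)\le1$ whenever $B=o(A_n)$. This contains Remark 4 of BG. If $C=O(\sqrt{\log n})$ and $h^{-2}=\omega_n\log n$ with $\omega_n\to\infty$, then $B=O(\omega_n^{3/2}\log^2n)$. So (7) holds once $R^*$ is of larger order than $\omega_n^{3/2}\log^2 n$, which makes their Remark 6 explicit.

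The theorem rests on two lemmas. The first bounds the cost of smoothing, and the second the cost of estimation.

LEMMA 2. $R^*\le R(\delta_v)\le n^{h^2}R^*+6C^2$.

PROOF. See the Appendix. □

LEMMA 3. *Both $\|\tilde\delta(Y)-\delta_v(Y)\|^2$ and $\|\hat\delta(Y)-\gamma(Y)\|^2$ are at most $76B$.*

PROOF. See the Appendix. □

PROOF OF THEOREM 1. By Lemma 3 and the triangle inequality, $\sqrt{R(\tilde\delta)}$ is within $\sqrt{76B}$ of $\sqrt{R(\delta_v)}$. By Lemma 2, the latter lies between $\sqrt{R^*}$ and $n^{h^2/2}\sqrt{R^*}+\sqrt{6B}$. This proves (6). Conditions (i) and (iii) give $B=o(R^*)$, and (ii) gives $n^{h^2}\to1$, so (7) follows. □

Because (6) is uniform in $\boldsymbol\mu$, its empirical Bayes version is immediate.

COROLLARY 1. *Let the means be drawn independently from a distribution $G_n$ on $[-C,C]$, and let $R_{G_n}$ be the total Bayes risk. Under* (i) *and* (ii), *for every $\varepsilon>0$,*
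$$\limsup_{n\to\infty}\frac{E\,R(\tilde\delta)}{R_{G_n}+n^\varepsilon}\le1,$$
*where $E$ averages over the means.*

PROOF. The Bayes rule is simple symmetric, so $ER^*\le R_{G_n}$. Applying Minkowski's inequality to (6) gives $(ER(\tilde\delta))^{1/2}\le n^{h^2/2}R_{G_n}^{1/2}+12\sqrt B$. Finally, $B=o(n^\varepsilon)$. □

**4. The estimator without the variance factor.** We now turn to $\hat\delta$, the estimator in the printed theorem. This section is not needed for Theorem 1.

THEOREM 2. *Assume* (i)–(iii), *and put $x_n=nh^4/R^*$. Then*
$$1+o(1)\le\frac{R(\hat\delta)}{R^*}\le(1+o(1))(1+2x_n). \tag{8}$$
*If $C\ge1$, then also*
$$\frac{R(\hat\delta)}{R^*}\ge(1+o(1))\Big(1+\frac{x_n}{30}\Big). \tag{9}$$
*Hence $nh^4=o(R^*)$ implies $R(\hat\delta)/R^*\to1$. When $C\ge1$, this condition is also necessary for $\limsup R(\hat\delta)/R^*=1$.*

PROOF. See the Appendix. □

By (ii), the printed theorem is thus correct whenever $R^*$ is at least a constant times $n/\log^2n$. This includes every nonsparse sequence. By (i), $nh^4=n^{1-o(1)}$, so for $C\ge1$ it fails whenever $R^*=O(n^\alpha)$ with $\alpha<1$.

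EXAMPLE 1. Let $k=\lceil\sqrt n\,\rceil$ of the means equal 1 and the rest equal 0. Take $C=2$ and $h=1/\log n$, so that (i) and (ii) hold. The rule $\delta\equiv0$ shows that $R^*\le k$. For $n\ge2k$, pair each mean 1 with a mean 0 in (1). Since $x^2+(x-1)^2\ge1/2$,
$$R^*\ge\frac k2\int\min\{\phi(y),\phi(y-1)\}\,dy=k\,\Phi(-1/2),$$
where $\Phi$ is the standard normal distribution function. So (iii) holds too. But $x_n$ has order $\sqrt n/\log^4n$, and (9) gives $R(\hat\delta)/R^*\to\infty$.

REMARK 2. The factor is lost in the proof of Lemma 3 of BG. Their (51) contains $v$ and their (52) does not, and the resulting deterministic difference is omitted from their (54).

## APPENDIX

For $Z\sim N(0,1)$ and $t\ge0$, integrating $\phi(t+s)\le e^{-t^2/2}\phi(s)$ over $s\ge0$ gives $P(|Z|>t)\le e^{-t^2/2}$. In particular,
$$P\big(|Z|>\sqrt{2\log n}\,\big)\le1/n. \tag{10}$$

PROOF OF LEMMA 2. The lower bound follows from (2). For the upper bound, recall that $\phi\le q$ and that $\delta_v(y)$ minimizes $\sum_i(x-\mu_i)^2q(y-\mu_i)$ over $x$. Hence
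$$R(\delta_v)\le\int\sum_i(\delta_v(y)-\mu_i)^2q(y-\mu_i)\,dy\le\sum_i\int(\delta^*(y)-\mu_i)^2q(y-\mu_i)\,dy .$$
Split the $i$th integral according to $z=y-\mu_i$. Where $z^2\le2v\log n$, we have $q(z)/\phi(z)=e^{h^2z^2/(2v)}\le n^{h^2}$, so these parts sum to at most $n^{h^2}R^*$. The remaining $z$ have $q$-mass at most $\sqrt v/n$, by (10), and $(\delta^*-\mu_i)^2\le4C^2$. These parts sum to at most $4\sqrt v\,C^2\le6C^2$. □

PROOF OF LEMMA 3. Let $D$ be either $|\tilde\delta-\delta_v|$ or $|\hat\delta-\gamma|$. Truncation is a contraction, so (3)–(5) give
$$D\le2C,\qquad D\le v\,\Big|\frac{S'}S-\frac{m'}m\Big|. \tag{11}$$

Fix $y$ with $|y|\le b$, and evaluate all functions at $y$. By (4), $v|m'/m|=|\delta_v-y|\le2b$. Therefore
$$DS\le v\,\Big|(S'-m')-\frac{m'}m(S-m)\Big|\le v|S'-m'|+2b|S-m|. \tag{12}$$
Since $1+m\le S+|S-m|+1$ and $D\le2b$, it follows that
$$D\,(1+m)\le v|S'-m'|+4b|S-m|+2b. \tag{13}$$

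Let $E_{i,y}$ denote expectation when $Y_i$ is set equal to $y$ and the other observations keep their distribution. Each of the functions $u=w$ and $u=hw'$ satisfies $u^2\le w\le1$; for the second, use $se^{-s/2}\le1$ with $s=x^2/h^2$. Also $|u(0)-Eu(y-Y_i)|\le1$, because $0\le w\le1$ and $w'(0)=0$. By independence,
$$E_{i,y}\Big(\sum_j\{u(y-Y_j)-Eu(y-Y_j)\}\Big)^2\le\sum_{j\ne i}Eu(y-Y_j)^2+1\le m+1 .$$
That is, both $S-m$ and $h(S'-m')$ have second moment at most $1+m$ under $E_{i,y}$. Minkowski's inequality applied to (13) now gives
$$E_{i,y}D(y)^2\le\frac{(v/h+6b)^2}{1+m(y)}\le\frac{36\,(b+1/h)^2}{1+m(y)}. \tag{14}$$

By (10) and (11), the events $|Y_i|>b$ contribute at most $4C^2$ to $\sum_iED(Y_i)^2$. On the complementary events, condition on $Y_i$ and use (14) and (4):
$$\sum_iED(Y_i)^2\le4C^2+36\Big(b+\frac1h\Big)^2\int_{-b}^b\frac{\sum_i\phi(y-\mu_i)}{1+m(y)}\,dy\le4C^2+72B\le76B.\qquad\square$$

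PROOF OF THEOREM 2. Put $d=\|\gamma(Y)-\delta_v(Y)\|$. Lemma 2 and (2) give $\|\delta_v(Y)-\delta^*(Y)\|^2=R(\delta_v)-R^*=o(R^*)$. Applying (2) to $\gamma$, we get
$$R(\gamma)=R^*+\big(d+o(\sqrt{R^*})\big)^2=(1+o(1))(R^*+d^2).$$
By Lemma 3 and $B=o(R^*)$, the same holds for $\hat\delta$:
$$R(\hat\delta)=(1+o(1))(R^*+d^2). \tag{15}$$

By (5), $d\le h^2\|Y-\delta_v(Y)\|\le h^2\big(\sqrt n+\sqrt{R(\delta_v)}\big)$. Thus $0\le d^2\le2nh^4+o(R^*)$, which with (15) proves (8).

Now let $C\ge1$. If $\mu_i\ge0$, consider the event
$$Y_i-\mu_i\le-1,\qquad|\delta_v(Y_i)-\mu_i|\le1/2 .$$
On this event, $Y_i-\delta_v(Y_i)\le-1/2$ and $\delta_v(Y_i)-\lambda/2\in[-C,C]$. So (5) gives $\gamma(Y_i)\le\delta_v(Y_i)-\lambda/2$. If $\mu_i<0$, use the mirror-image event, on which $\gamma(Y_i)\ge\delta_v(Y_i)+\lambda/2$.

By Markov's inequality, the probabilities of these $n$ events sum to at least $n\Phi(-1)-4R(\delta_v)$. Since $\Phi(-1)/4>1/30$ and $v\to1$, for large $n$ we have
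$$d^2\ge\frac{\lambda^2}4\{n\Phi(-1)-4R(\delta_v)\}\ge\frac{nh^4}{30}-o(R^*).$$
Together with (15), this proves (9). □
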